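# EF1 Allocations Can Be Computed in NC

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that an allocation of indivisible goods that is envy-free up to one good (EF1) can be computed deterministically in polylogarithmic depth and polynomial work. This holds for any number of agents with arbitrary additive valuations, and settles the general case of a problem introduced by Garg and Psomas. Previously, polylogarithmic depth was known only in special cases, such as a constant number of agents or polylogarithmically many goods per agent, even with randomization. Our algorithm reduces the problem to six maximum-weight bipartite matchings with polynomially bounded weights. With fourteen matchings, the EF1 allocation also approximates the maximum Nash welfare within a factor of $6+\varepsilon$.

## 1. Introduction

There are $n$ agents and a set $M$ of $m$ goods. Agent $i$ has a nonnegative rational value $v_i(g)$ for each good, given in binary, and $v_i(S)=\sum_{g\in S}v_i(g)$. An *allocation* is a partition $(A_1,\dots,A_n)$ of $M$. It is *EF1* if, for all $i,j$ with $A_j\neq\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge v_i(A_j\setminus\{g\})$. It is *strongly EF1* [5] if $g$ can be chosen independently of $i$.

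Round robin and envy-cycle elimination [13] find EF1 allocations, but they hand out one good at a time. We ask whether the problem itself is sequential.

### Previous results

Garg and Psomas [9] began the study of this question. They gave NC algorithms for two agents, for three agents, and for identical valuations. They gave an RNC algorithm for restricted additive valuations with a constant number of distinct values. They also proved that computing the outcome of round robin with a given agent order is CC-hard.

The best bounds we know of are due to Gowda, Hershkowitz, Huang and Kehne [11]. They obtain:

- EF1 in NC for a constant number of agents, and for certain sparse instances;
- EF1 in RNC when every agent values only polylogarithmically many goods;
- EF1 for general instances in randomized depth $O((m/n)\log^3 m)$;
- envy-freeness up to $\tilde O(\sqrt{m/n})$ goods for general instances in RNC.

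For $m=n^2$, these give either EF1 in depth $\tilde O(n)$, or envy-freeness up to $\tilde O(\sqrt n)$ goods in polylogarithmic depth.

The recent theorem that bipartite matching is in NC [4] does not close this gap by itself, because iterated matching still takes $m/n$ consecutive rounds. Recent query-efficient algorithms [6, 12] have bounds polynomial in $n$, so they do not give polylogarithmic depth for general $n$ either.

### New results

Let $s$ be the length of the input.

**Theorem 1.** For any number of agents with additive valuations, a strongly EF1 allocation can be computed in NC. The algorithm consists of $\mathrm{NC}^2$ steps and six maximum-weight bipartite matchings with polynomially bounded weights. In particular, it has a randomized implementation of depth $O(\log^2 s)$.

The *Nash welfare* of $A$ is $\mathrm{NW}(A)=(\prod_i v_i(A_i))^{1/n}$. Let $\mathrm{OPT}$ be its maximum over all allocations.

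**Theorem 2.** For every fixed $\varepsilon>0$, a strongly EF1 allocation $A$ with $\mathrm{NW}(A)\ge \mathrm{OPT}/(6+\varepsilon)$ can be computed in NC.

Sequential algorithms achieve better factors for Nash welfare (see, e.g., [2]). We know of no earlier constant-factor approximation in polylogarithmic depth, even without the fairness requirement.

### Ideas and credit

Our starting point is the mechanism of Mahara, Mizutani, Oki and Yokoyama [14], a relative of the iterated matching algorithm of Brustle et al. [3]. To limit the effect of the agent order, it replaces each round of round robin by a maximum-weight matching whose weights are *ranks*. Every agent then values her good from one round at least as much as every good of every later round. Rank weights suit parallel computation because they are small whatever the values are.

We use only three such rounds of goods.

1. The first round gives every agent a good that she values at least as much as any remaining good. After rescaling, it suffices to divide the remaining goods, with values in $[0,1]$, so that all envy is at most $1$.
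2. We round a Fisher market equilibrium to allocate all but $2n$ of the remaining goods. Agent $i$ falls short of a common budget by some amount $q_i$. With an exact equilibrium, any positive envy of $i$ towards $j$ would be at most $1-q_j/q_i$.
3. Two more rounds allocate the leftover goods, with the values of agent $i$ multiplied by $q_i$. They add envy at most $\min\{1,q_j/q_i\}$.

The bounds in steps 2 and 3 add up to exactly $1$, which is the main new observation. We can only compute an approximate equilibrium, so we also show how to absorb all approximation errors and obtain exact EF1.

The market computation discretizes Shmyrev's convex program [17], viewed as a convex-cost flow as in [18]. The rounding is that of Shmoys and Tardos [16]. Prices are used to certify approximate envy-freeness in [1, 2]. In particular, [1] rounds an equilibrium to obtain a weaker guarantee than EF1. Theorem 2 also uses the rematching idea of [7, 8, 10].

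## 2. Computational conventions

A *matching call* takes a bipartite graph of polynomial size, with integer edge weights of polynomially bounded absolute value. Among the matchings that cover the left side, it returns one of maximum weight, or reports that there is none.

This reduces to maximum-weight perfect matching. We add dummy left vertices, joined to all right vertices with weight $0$, and shift all weights to be positive. We use the following known results.

**Fact.** A maximum-weight perfect matching in a bipartite graph with polynomially bounded integer weights can be found in $\mathrm{RNC}^2$ (Mulmuley, Vazirani and Vazirani [15]). It can also be found in deterministic NC (Chatterjee, Ghosh, Gurjar, Raj and Thierauf [4, Theorem 1.1]).

Apart from matching calls, our algorithms use a constant number of stages of standard $\mathrm{NC}^2$ operations. These are exact rational arithmetic (including iterated sums and floors), sorting, and transitive closure.

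We also use approximate logarithms. For a positive rational $x$ and a polynomially bounded integer $\Lambda$, we compute an integer $\ell_\Lambda(x)$ with
$$|\ell_\Lambda(x)-\Lambda\ln x|\le 1 .$$
This needs only the lengths and the leading $O(\log s)$ bits of the numerator and denominator of $x$, and is in $\mathrm{NC}^2$. The result is polynomially bounded.

The phrase "with $k$ matching calls" allows these operations as well.

## 3. Two lemmas on matching rounds

Given a finite set of objects valued by agent $i$, let $\mathrm{rk}_i(o)$ be the number of objects that she values strictly less than $o$. An *assignment* gives each agent one object, with distinct agents receiving distinct objects.

**Lemma 3 (rank matching).** Given an assignment $f$, one matching call finds an assignment $h$ such that:

- (a) $v_i(h_i)\ge v_i(f_i)$ for all $i$;
- (b) $v_i(h_i)\ge v_i(o)$ for all $i$ and every object $o$ not assigned by $h$;
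- (c) the digraph with an arc $i\to j$ whenever $v_i(h_j)>v_i(h_i)$ is acyclic.

*Proof.* Join $i$ to every object $o$ with $v_i(o)\ge v_i(f_i)$, with weight $\mathrm{rk}_i(o)$. Let $h$ be a maximum-weight matching covering the agents. One exists because $f$ covers them, and (a) holds by construction.

If (b) failed, we could move $i$ to $o$. If (c) failed, we could rotate the objects along a cycle. Either change uses only edges of the graph and strictly increases the weight. ∎

The next lemma shows that scaling the agents' weights controls the direction in which envy can arise. It is a pairwise refinement of the subsidy bound of [3].

**Lemma 4 (weighted rounds).** Let $L$ be a set of at most $kn$ goods, with additive values $u_i(g)\in[0,1]$. Let $z_1,\dots,z_n\in(0,1]$ be rational, and let $1/\eta$ be a polynomially bounded positive integer. With $k$ matching calls we can partition $L$ into $L_1,\dots,L_n$ so that, for all $i\ne j$,
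$$u_i(L_j)-u_i(L_i)\le\min\Big\{1,\ \frac{z_j+\eta}{z_i}\Big\}.$$

*Proof.* Pad $L$ to exactly $kn$ goods with worthless dummies, which we discard at the end. Put $E=(2k+1)kn/\eta$ and
$$c_i(g)=\lfloor Ez_iu_i(g)\rfloor+\mathrm{rk}_i(g).$$
These are polynomially bounded nonnegative integers, and
$$|c_i(g)-Ez_iu_i(g)|\le kn. \tag{1}$$
Moreover, $u_i(g)>u_i(g')$ implies $c_i(g)>c_i(g')$.

In round $r=1,\dots,k$, compute an assignment of the remaining goods of maximum $c$-weight. Give agent $i$ her assigned good $g_{i,r}$.

*First bound.* For $r<k$, the good $g_{j,r+1}$ was available and unassigned in round $r$. Optimality therefore gives $u_i(g_{i,r})\ge u_i(g_{j,r+1})$. Summing over $r$ gives $u_i(L_j)-u_i(L_i)\le u_i(g_{j,1})\le1$.

*Second bound.* In round $r<k$, we could instead have given $g_{j,r}$ to $i$ and $g_{j,r+1}$ to $j$. Hence
$$c_i(g_{j,r})-c_i(g_{i,r})\le c_j(g_{j,r})-c_j(g_{j,r+1}).$$
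In round $k$, we could have swapped the goods of $i$ and $j$. Hence
$$c_i(g_{j,k})-c_i(g_{i,k})\le c_j(g_{j,k})-c_j(g_{i,k})\le c_j(g_{j,k}).$$
The sum of these inequalities telescopes to $c_i(L_j)-c_i(L_i)\le c_j(g_{j,1})$. Applying (1) to each of the $2k+1$ terms gives
$$Ez_i\big(u_i(L_j)-u_i(L_i)\big)\le Ez_j+(2k+1)kn=E(z_j+\eta). \qquad ∎$$

## 4. A market and its rounding

In this section, $R$ is a nonempty set of at most $N$ goods, where $N$ is a polynomially bounded integer. The values $u_i(g)$ lie in $[0,1]$. For prices $p$, write $p(S)=\sum_{g\in S}p_g$.

**Lemma 5 (approximate equilibrium).** Let $1/\delta$ be a polynomially bounded positive integer. One matching call finds prices $p_g>0$, numbers $b_i>0$ and shares $x_{ig}\ge0$ such that:

- (a) $\sum_i x_{ig}=1$ for all $g$, and $\sum_g p_gx_{ig}=1$ for all $i$ (so $p(R)=n$);
- (b) $u_i(g)\le b_ip_g$ for all $i$ and $g$;
- (c) $u_i(g)\ge b_ip_g-\delta$ whenever $x_{ig}>0$.

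*Proof.* Put
$$D=7/\delta,\qquad K=8ND^2,\qquad T=nK,\qquad \Lambda=8T,$$
and write $\ell=\ell_\Lambda$. Let $a_i(g)=u_i(g)+1/D$, so that $1/D\le a_i(g)\le2$.

Each agent has $K$ *coins*, which are the left vertices. Each good $g$ has *positions* $(g,1),\dots,(g,T)$, which are the right vertices. Every coin of agent $i$ is joined to every position $(g,k)$, with weight $\ell(a_i(g))-\ell(k)$.

Compute a maximum-weight matching that covers the coins. Let $k_{ig}$ be the number of coins of $i$ placed on $g$, and let $k_g=\sum_ik_{ig}$.

For $1\le k<T$, we have $\ell(k+1)-\ell(k)\ge\Lambda/(k+1)-2>0$. So the occupied positions of $g$ are its first $k_g$ positions, and the matching has weight
$$\sum_{i,g}k_{ig}\,\ell(a_i(g))-\sum_g\sum_{k=1}^{k_g}\ell(k).$$

Suppose $k_{ig}>0$ and $g'\ne g$, so that $k_{g'}<T$. Move one coin of $i$ from $g$ to position $(g',k_{g'}+1)$, and repack the coins on $g$ into its first positions. This cannot increase the weight, so
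$$\ell(a_i(g'))-\ell(k_{g'}+1)\le \ell(a_i(g))-\ell(k_g).$$
Since $e^{4/\Lambda}\le1+1/D$, we obtain
$$\frac{a_i(g')}{k_{g'}+1}\le\Big(1+\frac1D\Big)\frac{a_i(g)}{k_g}\qquad\text{whenever }k_{ig}>0. \tag{2}$$
This also holds trivially for $g'=g$.

Some good $g$ has $k_g\ge T/N$. Apply (2) to this good and an agent with a coin on it. For every $g'$, this gives $k_{g'}+1\ge T/(4ND)\ge2D$, and hence $k_{g'}\ge D$. Therefore (2) implies
$$\frac{a_i(g')}{k_{g'}}\le\Big(1+\frac1D\Big)^2\frac{a_i(g)}{k_g}\le\Big(1+\frac3D\Big)\frac{a_i(g)}{k_g}\qquad\text{whenever }k_{ig}>0. \tag{3}$$

Define $p_g=k_g/K$, $x_{ig}=k_{ig}/k_g$ and $b_i=\max_{g}a_i(g)/p_{g}$. Properties (a) and (b) are immediate. If $x_{ig}>0$, then (3) gives
$$b_ip_g\le(1+3/D)\,a_i(g)\le u_i(g)+7/D,$$
which is (c). ∎

Let $S_i=\{g:x_{ig}>0\}$, and let $\pi_i=\max_{g\in S_i}p_g$.

**Lemma 6 (rounding, after [16]).** One matching call finds a partition $(C_1,\dots,C_n)$ of $R$ such that, for every $i$:

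- (a) $C_i\subseteq S_i$ and $p(C_i)\ge1-\pi_i$;
- (b) after deleting a most expensive good of $C_i$ (if there is one), the rest has price at most $1$.

*Proof.* Fix $i$ and let $\xi_i=\sum_gx_{ig}$. Lay the goods of $S_i$ along $[0,\xi_i)$ in nonincreasing order of price, with $g$ occupying a half-open interval of length $x_{ig}$. Let $\varphi(t)$ be the price of the good at $t$, with $\varphi(t)=0$ for $t\ge\xi_i$. Then $\varphi$ is nonincreasing, and the numbers $I_r=\int_{r-1}^r\varphi$, for $r\ge1$, sum to $1$.

Give agent $i$ the *slots* $[r-1,r)$ for $r=1,\dots,\lceil\xi_i\rceil$. Call slot $r$ *full* if $r\le\xi_i$. Join a good to a slot when their intervals overlap.

Taken over all agents, the overlap lengths form a fractional matching. It covers every good and every full slot exactly once, and every other slot at most once. By integrality of the bipartite matching polytope, some matching covers all goods and all full slots. One matching call finds such a matching: put the goods on the left, give weight $1$ to edges at full slots, and give weight $0$ to the other edges. Let $C_i$ be the set of goods matched to slots of $i$.

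A good joined to slot $r$ of agent $i$ has price at least $I_{r+1}$. Therefore
$$p(C_i)\ge\sum_{r=1}^{\lfloor\xi_i\rfloor}I_{r+1}=1-I_1\ge1-\pi_i .$$
For $r\ge2$, such a good has price at most $I_{r-1}$. So the goods in slots $2,3,\dots$ have total price at most $1$. Slot $1$ holds at most one good, and (b) follows. ∎

## 5. Envy at most one

Lipton et al. [13] showed, by a sequential algorithm, that envy can be bounded by the largest value of a single good. We obtain the same bound in parallel. Part (ii) below is needed only for Theorem 2.

**Proposition 7.** Let $R$ be a nonempty set of goods with nonnegative additive values, where $\max_{g\in R}u_i(g)=1$ for every $i$. Fix $\gamma\in(0,1)$. With five matching calls we can find a partition $(B_1,\dots,B_n)$ of $R$, and positive prices with $p(R)=n$, such that:

- (i) $u_i(B_j)\le u_i(B_i)+1$ for all $i,j$;
- (ii) $(1-\gamma)\,u_i(S)\le(1+u_i(B_i))\,p(S)$ for all $i$ and all $S\subseteq R$.

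*Proof.* Put
$$N=\max\{|R|,\lceil1/\gamma\rceil\},\qquad \Delta=\frac1{3nN},\qquad \eta=\frac{\Delta}{4n^2},\qquad \delta=\frac{\eta}{nN}.$$

**Step 1: compute and round the market (two calls).** Apply Lemmas 5 and 6. Each agent values some good at $1$, and every price is at most $n$. So Lemma 5(b) gives $b_i\ge1/n$, and hence $N\delta\le b_i\eta$. Lemma 5 now yields
$$u_i(S)\le b_i\,p(S)\ \text{ for } S\subseteq R,\qquad u_i(S)\ge b_i\,(p(S)-\eta)\ \text{ for } S\subseteq S_i. \tag{4}$$

**Step 2: trim the bundles to a common budget.** Let $C_i^0=C_i$. For $r=1,2$, obtain $C_i^r$ from $C_i^{r-1}$ by deleting a most expensive good, if there is one. Then $p(C_i^1)\le1$ by Lemma 6(b). Since $C_i^1$ has at most $N$ goods, $p(C_i^2)\le1-1/N$.

Consider the $2n+1$ candidates $\beta=1-c\Delta$, for $c=1,\dots,2n+1$. The intervals $(\beta,\beta+\Delta]$ are pairwise disjoint. So we can choose a candidate $\beta$ whose interval contains none of the $2n$ numbers $p(C_i^0)$ and $p(C_i^1)$. It satisfies
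$$1-1/N\le\beta\le1-\Delta .$$

Let $P_i$ be the first of $C_i^0,C_i^1,C_i^2$ whose price is at most $\beta$. The leftover set $L=R\setminus\bigcup_iP_i$ has at most $2n$ goods. Define the *deficit* of agent $i$ as
$$q_i=\beta-p(P_i)\in[0,1-\Delta].$$

We claim that $q_i\le\pi_i-\Delta$.

- If $P_i=C_i^0$, this follows from $\beta\le1-\Delta$ and $p(C_i)\ge1-\pi_i$.
- If $P_i=C_i^r$ with $r\ge1$, then $p(C_i^{r-1})>\beta$. By the choice of $\beta$, in fact $p(C_i^{r-1})>\beta+\Delta$. The last deleted good has price at most $\pi_i$, so $p(P_i)>\beta+\Delta-\pi_i$.

Lemma 5(c) gives $b_i\pi_i\le1+\delta$. Together with the claim and $b_i\ge 1/n$, this gives
$$b_i\Big(q_i+\frac\Delta2\Big)\le b_i\pi_i-\frac{b_i\Delta}{2}\le1+\delta-\frac{\Delta}{2n}\le1. \tag{5}$$

**Step 3: remove envy cycles (one call).** Apply Lemma 3 to the values $u_i$, with the $n$ bundles $P_1,\dots,P_n$ as objects and $f_i=P_i$. We obtain a permutation $(Q_1,\dots,Q_n)$ of these bundles with $u_i(Q_i)\ge u_i(P_i)$ for all $i$. Put
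$$e_{ij}=u_i(Q_j)-u_i(Q_i).$$
The digraph $G$ with an arc $i\to j$ whenever $e_{ij}>0$ is acyclic. The deficits $q_i$ remain as defined in Step 2.

By (4),
$$b_i\,p(Q_i)\ge u_i(Q_i)\ge u_i(P_i)\ge b_i\,(p(P_i)-\eta).$$
Thus each of the $n$ differences $p(Q_i)-p(P_i)$ is at least $-\eta$. They sum to zero, so each is at most $(n-1)\eta$. Using (4) again,
$$e_{ij}\le b_i\big(p(P_j)+(n-1)\eta\big)-b_i\big(p(P_i)-\eta\big)=b_i\,(q_i-q_j+n\eta). \tag{6}$$

**Step 4: choose the weights.** Let $d_i\in\{1,\dots,n\}$ be the number of vertices reachable from $i$ in $G$, including $i$ itself. Since $G$ is acyclic, $d_i\ge d_j+1$ for every arc $i\to j$. Put
$$z_i=q_i+2n\eta\,d_i .$$
Then $0<z_i\le q_i+\Delta/2\le1$, and (5) gives $z_i\le1/b_i$.

If $e_{ij}>0$, then (6) gives
$$z_i-z_j\ \ge\ q_i-q_j+2n\eta\ \ge\ \frac{e_{ij}}{b_i}+n\eta\ \ge\ e_{ij}z_i+\eta .$$
Dividing by $z_i$ and rearranging,
$$e_{ij}+\frac{z_j+\eta}{z_i}\le1\qquad\text{whenever }e_{ij}>0. \tag{7}$$

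**Step 5: allocate the leftover goods (two calls).** Apply Lemma 4 to $L$, with $k=2$, the weights $z_i$, and precision $\eta$. Put $B_i=Q_i\cup L_i$. For $i\neq j$,
$$u_i(B_j)-u_i(B_i)\le e_{ij}+\min\Big\{1,\frac{z_j+\eta}{z_i}\Big\}.$$
If $e_{ij}\le0$, the right side is at most $1$. If $e_{ij}>0$, it is at most $1$ by (7). This proves (i).

For (ii), use (4), (5) and $\eta\le\Delta/2$ to get
$$u_i(B_i)\ge u_i(P_i)\ge b_i(\beta-q_i-\eta)\ge b_i\beta-1 .$$
Since $\beta\ge1-\gamma$, we have $(1-\gamma)b_i\le1+u_i(B_i)$. Now (ii) follows from $u_i(S)\le b_i\,p(S)$. ∎

## 6. Proof of Theorem 1

We may assume $m>n$ by adding worthless goods. Deleting them afterwards changes no values and preserves strong EF1. Indeed, if the designated good of a bundle is worthless, then nobody envies that bundle.

The following procedure takes an assignment $f$ of goods and uses a fixed $\gamma\in(0,1)$. For Theorem 1, any $f$ will do, and we take $\gamma=1/2$.

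**Procedure Allocate$(f)$.**

1. Apply Lemma 3 to $f$, obtaining $h$. Let $H=\{h_1,\dots,h_n\}$ and $R=M\setminus H$.
2. Let $t_i=\max_{g\in R}v_i(g)$. For $g\in R$, put $u_i(g)=v_i(g)/t_i$ if $t_i>0$, and $u_i(g)=1$ otherwise.
3. Apply Proposition 7 to $R$ and $u$, obtaining $B$ and $p$.
4. Output $A_i=B_i\cup\{h_i\}$.

Lemma 3 gives
$$v_i(h_i)\ge\max\{v_i(f_i),\,t_i\}. \tag{8}$$
We also have
$$v_i(B_j)\le v_i(B_i)+t_i, \tag{9}$$
$$(1-\gamma)\,v_i(S)\le\big(t_i+v_i(B_i)\big)\,p(S)\qquad\text{for all }S\subseteq R. \tag{10}$$
If $t_i>0$, these are the conclusions of Proposition 7 multiplied by $t_i$. If $t_i=0$, their left sides vanish.

All goods are allocated. By (8) and (9), for all $i$ and $j$,
$$v_i(A_j\setminus\{h_j\})=v_i(B_j)\le v_i(B_i)+v_i(h_i)=v_i(A_i).$$
So $A$ is strongly EF1.

The procedure makes six matching calls. The parameters $N$, $1/\eta$ and $1/\delta$ are polynomial in $n$ and $m$. Hence all the graphs have polynomial size and polynomially bounded weights. Everything else is a constant number of stages of the operations in Section 2. In particular, the candidates for $\beta$ are tested in parallel, and the numbers $d_i$ come from one transitive closure. The Fact now gives both the deterministic and the randomized bound. ∎

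## 7. Proof of Theorem 2

Assume $\varepsilon\le1$ and $m>n$, and fix a rational $\gamma$ with $0<\gamma\le\varepsilon/28$.

One matching call finds an assignment whose *product* of values is at least $1-\gamma$ times the maximum product, provided that the maximum is positive. To do so, keep the edges of positive value and give an edge of value $x$ the weight $\ell_\Lambda(x)$, where $\Lambda=\lceil2n/\gamma\rceil$. The loss in the logarithm of the product is at most $2n/\Lambda\le\gamma$, and $e^{-\gamma}\ge 1-\gamma$.

If no assignment of goods has positive product, then $\mathrm{OPT}=0$ and Theorem 1 suffices. Otherwise, run the following algorithm.

1. Find an assignment $f$ of goods whose product is at least $1-\gamma$ times the maximum.
2. Run Allocate$(f)$, obtaining $h,H,R,t,B,p$. Put $V_i=v_i(B_i)$.
3. A *selection* gives each agent $i$ either her bundle $B_i$ or a single good of $H$, with no good used twice. Find a selection $X$ whose product is at least $1-\gamma$ times the maximum over selections.
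4. Let $f'_i$ be a good of $X_i$ that $i$ values most. Output Allocate$(f')$.

Step 3 is one matching call, in which $B_i$ is an object adjacent only to agent $i$. So there are fourteen calls in total. The next lemma shows, in particular, that every $X_i$ has positive value. Hence steps 3 and 4 are well defined, and the output is strongly EF1.

**Lemma 8.** $\mathrm{NW}(X)\ge(1-\gamma)^3\,\mathrm{OPT}/3$.

*Proof.* Let $O$ be an allocation of maximum Nash welfare. Let $w_i$ be the largest value to $i$ of a good in $O_i\cap H$, or $0$ if this set is empty. Put $y_i=\max\{w_i,t_i,V_i\}$. By (10),
$$(1-\gamma)\,v_i(O_i)\le y_i\,\big(|O_i\cap H|+2p(O_i\cap R)\big).$$
The factors in parentheses on the right sum to $3n$. So the AM–GM inequality gives
$$(1-\gamma)\,\mathrm{OPT}\le3\Big(\prod_iy_i\Big)^{1/n}. \tag{11}$$

We now construct a selection with product at least $(1-\gamma)^n\prod_iy_i$.

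For every agent $i$ with $w_i>\max\{t_i,V_i\}$, choose a good $\mu_i\in O_i\cap H$ of value $w_i$. Draw an arc $i\to j$, where $h_j=\mu_i$. Loops are allowed. The goods $\mu_i$ are distinct, so all in-degrees and out-degrees are at most $1$. Each component $W$ is therefore a cycle or a path, possibly a single vertex. The last vertex $j$ of a path has $y_j=\max\{t_j,V_j\}$.

We treat each component $W$ separately. From $H$, it will use only the goods $h_i$ with $i\in W$.

- *$W$ is a cycle.* Give $\mu_i$ to each $i\in W$. Each agent receives value $y_i$.
- *$W$ is a path ending in $j$, and $y_j=V_j$.* Give $B_j$ to $j$, and give $\mu_i$ to every other $i\in W$. Again each agent receives value $y_i$.
- *$W$ is a path ending in $j$, and $y_j=t_j>V_j$.* Give $h_i$ to each $i\in W$.

To analyse the last case, compare $h$ with the following assignment of goods. Agent $j$ receives her best good of $R$, every other $i\in W$ receives $\mu_i$, and every $i\notin W$ keeps $h_i$. By (8) and step 1, the product of $h$ is positive and at least $1-\gamma$ times the product of this assignment. Cancelling the agents outside $W$ gives
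$$\prod_{i\in W}v_i(h_i)\ge(1-\gamma)\prod_{i\in W}y_i .$$

There are at most $n$ components, so the selection has the claimed product. Hence $\mathrm{NW}(X)\ge(1-\gamma)^2(\prod_iy_i)^{1/n}$, and (11) completes the proof. ∎

Let $A'$ be the output of step 4, and let $h',H',R',p'$ be the data of that run.

By (8), agent $i$ values every good of $X_i$ at most $v_i(h'_i)\le v_i(A'_i)$. By (8) and (10), we have $(1-\gamma)v_i(S)\le v_i(A'_i)\,p'(S)$ for all $S\subseteq R'$. Therefore
$$(1-\gamma)\,v_i(X_i)\le v_i(A'_i)\,\big(|X_i\cap H'|+p'(X_i\cap R')\big).$$
The sets $X_i$ are disjoint, so the factors in parentheses on the right sum to at most $2n$. By AM–GM and Lemma 8,
$$\mathrm{NW}(A')\ge\frac{1-\gamma}{2}\,\mathrm{NW}(X)\ge\frac{(1-\gamma)^4}{6}\,\mathrm{OPT}\ge\frac{1-\varepsilon/7}{6}\,\mathrm{OPT}\ge\frac{\mathrm{OPT}}{6+\varepsilon}. \qquad ∎$$

## 8. Concluding remarks

Theorem 1 shows that the hardness of round robin [9] belongs to that rule: finding some EF1 allocation is not CC-hard unless $\mathrm{CC}\subseteq\mathrm{NC}$.

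We have not optimized the work. The graph of Lemma 5 has $O(n^9m^5)$ coins, and a work-efficient algorithm remains open. Our proof also does not cover chores, because it relies on the convex formulation of the market for goods.
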